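\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\title[Transversal sections near a saddle-center]{Systems of transversal
sections near a saddle-center via open books of convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J55; Secondary 37J46, 53D35}
\keywords{Saddle-center, transverse foliation, open book, homoclinic orbit}

\begin{document}

\begin{abstract}
Let $H:\R^4\to\R$ be a smooth Hamiltonian with a saddle-center in Moser's normal
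form, lying on a strictly convex singular sphere $S_0\subset H^{-1}(0)$. De Paulo
and Salom\~ao proved that, for every small $E>0$, the $3$-ball
$S_E\subset H^{-1}(E)$ near $S_0$ carries a $2-3$ foliation and contains a
homoclinic to the Lyapunoff orbit. We give a short proof. We cap $S_E$ off to a
convex sphere, straighten an open book of this sphere near the cap, and put the
neck back by an explicit formula. The straightening rests on a closing argument
for returning orbits. Apart from two known theorems on dynamically convex flows,
the proof is elementary. It also yields the transverse foliation of $S_0$ that
de Paulo and Salom\~ao asked for.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Global surfaces of section reduce a Hamiltonian flow on a three-dimensional energy
level to an area-preserving map. Using Hofer's pseudo-holomorphic curves
\cite{Ho}, Hofer, Wysocki and Zehnder \cite{HWZ1} showed that every strictly
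convex level in $\R^4$, and more generally every dynamically convex one, is filled
by an open book whose pages are disk-like global surfaces of section. Hryniewicz
\cite{Hr} determined which periodic orbits can be the binding. On generic
star-shaped levels the open book is replaced by a system of transversal sections,
that is, a foliation transverse to the flow in the complement of finitely many
periodic orbits \cite{HWZ2}.

In this paper we show that the system of transversal sections found by de Paulo
and Salom\~ao \cite{dPS} near a critical energy level can be obtained from these
open books by an elementary construction.

Their theorem concerns a convex sphere $S_0$ in the zero level whose only
singularity is a saddle-center. When the energy becomes positive a neck opens at
the singularity, and $S_0$ turns into a $3$-ball $S_E$ with a hyperbolic periodic
orbit on its boundary. The proof in \cite{dPS} doubles $S_E$, builds a contact form
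on the double by interpolating Liouville vector fields, and constructs two
holomorphic planes in the neck. It then applies \cite{HWZ2} to nondegenerate
perturbations and passes to the limit, using bubbling analysis and intersection
theory. More general existence theorems are now available for weakly convex Reeb
flows \cite{dPHKS}, for mechanical systems with several saddles \cite{dPKSS}, and
for prescribed binding orbits \cite{LS}. Fish and Siefring \cite{FS} obtain the
same picture in the neck of a contact connected sum. All these works produce the
leaves as projections of pseudo-holomorphic curves.

Our proof goes as follows. We replace a small neighborhood of the neck by a convex
cap. The resulting sphere has an open book whose binding $P$ has index $3$ and
avoids a flow box $N$ containing the cap. If the pages cut $N$ into parallel
slices, the neck can be put back by an explicit formula. The difficulty is that $N$
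is chosen before the open book, so making $N$ small does not by itself make the
pages parallel. They can be straightened provided that every orbit segment from the
entrance disk of $N$ back to itself winds positively around $P$. Suppose that some
segment does not, and shrink the disk as long as such a segment survives. At the
last moment both endpoints lie on the boundary circle, so a twist around the center
closes the segment up. The flow near the saddle-center rotates enough for the
twisted hypersurface to remain dynamically convex. The new periodic orbit must then
link $P$ positively by Hryniewicz's theorem, which is a contradiction.

Several ingredients come from earlier work. The rotation formula of
Lemma~\ref{lem_rate}, and the fact that orbits passing near the saddle-center have
large index, go back to Grotta-Ragazzo and Salom\~ao \cite{GS1}. Convex extensions
of $S_0$ are used in \cite{dPS}. The closest precursor of our closing argument is
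\cite[Appendix B]{dPS}, where $S_0$ is smoothed to turn a homoclinic into a
periodic orbit and a linking theorem is applied. Varying a disk until it just
touches its image, and perturbing to close the resulting orbit, are devices of
Brouwer theory \cite{Br,Fra}. Passing from positive winding to cross-sections is in
the spirit of Schwartzman \cite{Sch} and Fried \cite{Fri}. The area argument for
the homoclinic is that of \cite{HWZ2,BGS,dPS}.

We give the hypotheses and statements in \S\ref{ss_sc}--\S\ref{ss_crit}. In
Section~\ref{sec_main} we reduce the theorems to four propositions, which are
proved in Sections~\ref{sec_cap}--\ref{sec_straight}. Appendix~\ref{app} contains
the basic definitions and the two theorems that we quote, from \cite{HWZ1} and
\cite{Hr}. Their proofs use pseudo-holomorphic curves, but they concern only closed
hypersurfaces with no orbits of index $2$. We use no result of \cite{dPS} or
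\cite{HWZ2}.

\subsection{Saddle-center equilibrium points}\label{ss_sc}
Let $H:\R^4\to\R$ be smooth, let $\omega_0=\sum dy_j\wedge dx_j$, and define $X_H$
by $i_{X_H}\omega_0=-dH$. An equilibrium $p_c$ is a \emph{saddle-center} if
$DX_H(p_c)$ has eigenvalues $\pm\alpha$ and $\pm i\omega$, with $\alpha,\omega>0$.

\medskip\noindent
{\bf Hypothesis 1 (local coordinates).} {\it On a neighborhood $U$ of $p_c$ there
are coordinates $(q_1,q_2,p_1,p_2)$ centered at $p_c$ in which
$\omega_0=\sum dp_j\wedge dq_j$ and
$$H=\bar K(I_1,I_2)=-\alpha I_1+\omega I_2+O(I_1^2+I_2^2),\qquad
I_1=q_1p_1,\quad I_2=\tfrac12(q_2^2+p_2^2),$$
where $\bar K$ is smooth.}
\medskip

For real-analytic $H$ this is automatic, up to a sign and an additive constant
\cite{Mo,Ru}. We shall work with
$$s=p_1-q_1,\qquad u=p_1+q_1,\qquad z=p_2+iq_2,\qquad I=I_2=\tfrac12|z|^2 .$$
After shrinking $U$, the functions $\bar\alpha=-\partial_{I_1}\bar K$ and
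$\bar\omega=\partial_{I_2}\bar K$ are positive on $U$. Hamilton's equations read
\begin{equation}\label{eq_flow}
\dot s=\bar\alpha u,\qquad \dot u=\bar\alpha s,\qquad \dot z=i\bar\omega z .
\end{equation}
Since $4I_1=u^2-s^2$, the implicit function theorem describes the level $H=E$ as
\begin{equation}\label{eq_level}
u^2=s^2+G(I,E),\qquad G(0,0)=0,\quad \partial_IG>0,\quad \partial_EG<0,
\end{equation}
with $G$ smooth.

\subsection{Strictly convex subsets of the critical energy level}
Let $S_0\subset H^{-1}(0)$ be a topological $3$-sphere which is given near $p_c$ by
$\{H=0,\ u\ge0\}$, and such that $\dot S_0=S_0\setminus\{p_c\}$ consists of regular
points of $H$. We write $H_{ww}$ for the Hessian in the linear coordinates of
$\R^4$.

\medskip\noindent
{\bf Hypothesis 2 (global convexity).} {\it $S_0$ bounds a convex body $\Omega$,
and $H_{ww}$ is positive definite on $T_w\dot S_0$ for every $w\in\dot S_0$.}
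\medskip

For small $E>0$, let $S_E\subset H^{-1}(E)$ be the closed $3$-ball which is given
by $\{H=E,\ u\ge0\}$ near $p_c$ and is the sheet of $H^{-1}(E)$ close to $S_0$
elsewhere. As $E\to0$ it converges to $S_0$, smoothly away from $p_c$. We shrink
$U$ so that $S_E\cap U=\{H=E,\ u\geq0\}$ for all small $E\ge0$, and we put
$\dot S_E=S_E\setminus\partial S_E$ for $E>0$.

Define $I_E>0$ by $G(I_E,E)=0$. The sphere $\partial S_E=\{H=E,\ u=0\}$ consists of
the Lyapunoff orbit and two hemispheres:
\begin{gather*}
P_{2,E}=\{s=u=0,\ I=I_E\},\\
U_{1,E}=\partial S_E\cap\{s>0\},\qquad U_{2,E}=\partial S_E\cap\{s<0\}.
\end{gather*}
By \eqref{eq_flow}, the flow enters $S_E$ through $U_{1,E}$ and leaves through
$U_{2,E}$. The local stable and unstable manifolds of $P_{2,E}$ are
$\{u=-s,\ I=I_E\}$ and $\{u=s,\ I=I_E\}$.

\subsection{$2-3$ foliations}
\begin{definition}[\cite{dPS}]
A \emph{$2-3$ foliation adapted to $S_E$} is a singular foliation of $S_E$ with the
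following properties.
\begin{itemize}
\item The singular set consists of $P_{2,E}$, which is hyperbolic with
Conley--Zehnder index $2$, and an unknotted periodic orbit
$P_{3,E}\subset\dot S_E$ of index $3$.
\item The hemispheres $U_{1,E}$ and $U_{2,E}$ are leaves. So is an embedded open
cylinder $V_E\subset\dot S_E$ whose closure has boundary $P_{2,E}\cup P_{3,E}$.
\item The set $\dot S_E\setminus(V_E\cup P_{3,E})$ is foliated by a smooth family
of embedded open disks $D_{\tau,E}$, $\tau\in(0,1)$, whose closures have boundary
$P_{3,E}$. They converge to $V_E\cup P_{2,E}\cup U_{1,E}$ as $\tau\to0^+$, and to
$V_E\cup P_{2,E}\cup U_{2,E}$ as $\tau\to1^-$.
\item All regular leaves are transverse to $X_H$.
\end{itemize}
\end{definition}

The convergence that we obtain is Hausdorff convergence of the closures, and it is
smooth away from the two periodic orbits.

\subsection{Main statement}
\begin{theo}[de Paulo--Salom\~ao {\cite[Theorem 1.9]{dPS}}]\label{main}
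Assume Hypotheses 1 and 2. For every sufficiently small $E>0$ there is a $2-3$
foliation adapted to $S_E$, and $\dot S_E$ contains an orbit homoclinic to
$P_{2,E}$.
\end{theo}

\begin{remark}
The leaves built in \cite{dPS} are projections of pseudo-holomorphic curves. This
is not part of the statement, and we do not claim it for our leaves.
\end{remark}

\subsection{The critical level}\label{ss_crit}
In \cite[\S1.6]{dPS} it is asked whether $S_0$ itself carries an analogous
foliation. The binding orbit had been found in \cite{GS1}, and the foliation in
\cite{GS2} for integrable or nearly integrable flows. Our construction is valid at
$E=0$, and it answers the question under Hypotheses 1 and 2.

\begin{theo}\label{critical}
Assume Hypotheses 1 and 2. There is an unknotted periodic orbit
$P_{3,0}\subset\dot S_0$ of index $3$, and a foliation of
$\dot S_0\setminus P_{3,0}$ transverse to $X_H$, with the following leaves. One is
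a cylinder $V_0$ such that $V_0\cup\{p_c\}\cup P_{3,0}$ is a topological closed
disk bounded by $P_{3,0}$. The others form a smooth family of open disks
$D_{\tau,0}$, $\tau\in(0,1)$, bounded by $P_{3,0}$, which converge to that disk from
opposite sides as $\tau\to0^+$ and $\tau\to1^-$.
\end{theo}

\section{Proof of the main statement}\label{sec_main}

We place the origin of $\R^4$ in the interior of $\Omega$. By Hypothesis 2, $H$ has
a strict local minimum at $w\in\dot S_0$ along the tangent hyperplane. Hence
$\nabla H$ points out of $\Omega$, and
\begin{equation}\label{eq_star}
dH(w)\,w>0\qquad\text{for all }w\in\dot S_0 .
\end{equation}
An \emph{orbit} of a star-shaped hypersurface is an oriented characteristic; see
Appendix~\ref{app} for this and other terminology. The first step is to cap off the
neck.

\begin{prop}\label{prop_cap}
There is a neighborhood $U_0\subset U$ of $p_c$ with the following property. Let
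$B$ be any open neighborhood of $p_c$. For all sufficiently small $E\ge0$ there is
a smooth strictly convex hypersurface $\Sigma$ enclosing the origin such that
$\Sigma\setminus B=S_E\setminus B$, and such that $s$ has positive derivative along
the orbits of $\Sigma$ in $U_0$.
\end{prop}

Fix $\delta>0$ with $\{|s|\le\delta,\ |u|\le2\delta,\ z=0\}\subset U_0$. For
$0<\delta_1<\delta$ and $\epsilon>0$, define
\begin{gather*}
Q^*=\{|s|\le\delta,\ |u|\le2\delta,\ I\le2\epsilon\},\qquad
Q=Q^*\cap\{I\le\epsilon\},\\
\Cor=Q^*\cap\{s\le-\delta_1\},\qquad
B=\{|s|<\delta_1/2,\ |u|<\delta,\ I<\epsilon/2\}.
\end{gather*}
We call $\Cor$ the \emph{corridor}. We always choose $\delta_1$ first, then
$\epsilon$ small, and then $E\ge0$ small. We let $\Sigma$ be given by
Proposition~\ref{prop_cap} for this $B$.

Then $Q^*\subset U_0$. At points of $\Sigma\cap Q^*$ outside $B$ we have
$0<u<2\delta$ by \eqref{eq_level}, and $I$ is constant along orbits. So an orbit of
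$\Sigma$ can cross $\partial Q$ or $\partial Q^*$ only where $s=\pm\delta$. Since
$s$ has positive derivative, the compact sets
$$N=\Sigma\cap Q\ \subset\ N^*=\Sigma\cap Q^*$$
are flow boxes: every orbit in them runs from $s=-\delta$ to $s=\delta$. Their
entrances
$$\Delta=N\cap\{s=-\delta\}\ \subset\ \Delta^*=N^*\cap\{s=-\delta\}$$
are round disks in the coordinate $z$.

The second step says that the corridor can be made so long that we may twist the
flow in it without losing dynamical convexity.

\begin{prop}\label{prop_twist}
One can choose $\delta_1$ and $\epsilon$ so that the following holds for all small
$E\ge0$.
\begin{itemize}
\item[(i)] Every periodic orbit of $\Sigma$ that meets $Q^*$ has index at least
$5$.
\item[(ii)] Let $x,y\in\Delta$ satisfy $I(x)=I(y)=I_*$, and let
$I_*<I^*<2\epsilon$. There is a dynamically convex star-shaped hypersurface
$\Sigma'$ which agrees with $\Sigma$ outside a compact subset of
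$\operatorname{int}\Cor\cap\{I<I^*\}$, and whose orbit through $y$ leaves $\Cor$ at
the same point as the orbit of $\Sigma$ through $x$.
\end{itemize}
\end{prop}

We fix such $\delta_1$, $\epsilon$ and $E$. By Theorem~\ref{thm_HWZ}, $\Sigma$ has
an adapted open book $\Pi:\Sigma\setminus P\to\R/\Z$ whose binding $P$ has index
$3$. By (i), $P$ is disjoint from $Q^*$. In particular it is a periodic orbit of
$X_H$ in $\dot S_E$.

A \emph{chord} is an orbit segment of $\Sigma$ of positive duration with both
endpoints in $\Delta$. Its \emph{degree} is the linking number with $P$ of the loop
obtained by closing it up inside the ball $N^*$. Degrees add under concatenation.
The third step is the main one.

\begin{prop}\label{prop_chord}
Every chord has degree at least $1$.
\end{prop}

This allows us to straighten the pages in $N$.

\begin{prop}\label{prop_straight}
There is a smooth map $\theta:\Sigma\setminus P\to\R/\Z$, with positive derivative
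along orbits, such that:
\begin{itemize}
\item[(i)] $\theta=s/4\delta$ on a neighborhood of $N$;
\item[(ii)] near $P$, the map $\theta$ is the composition of $\Pi$ with a
diffeomorphism of $\R/\Z$;
\item[(iii)] every fiber of $\theta$ is an open disk, and every orbit other than
$P$ crosses it infinitely often in both time directions.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Putting the neck back.} Let $E>0$, and recall that
$S_E\setminus Q=\Sigma\setminus Q$. The function $u$ has a positive minimum $u_0$
on $S_E\cap\partial Q$. Choose a smooth nondecreasing $\mu:[0,\infty)\to[0,1]$ with
$\mu(0)=0$, $\mu'(0)>0$ and $\mu=1$ on $[u_0/2,\infty)$. Define
$\theta_E:S_E\setminus P\to\R/\Z$ by
\begin{equation}\label{eq_thetaE}
\theta_E=\theta\ \text{ outside }Q,\qquad\qquad
\theta_E=\frac{s\,\mu(u)}{4\delta}\ \text{ in }Q .
\end{equation}
This map is smooth by Proposition~\ref{prop_straight}(i). By \eqref{eq_flow},
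$$\frac{d}{dt}\big(s\,\mu(u)\big)=\bar\alpha\big(u\,\mu(u)+s^2\mu'(u)\big),$$
which is positive unless $s=u=0$. So $d\theta_E(X_H)>0$ on
$S_E\setminus(P\cup P_{2,E})$. The level sets of $\theta_E$ therefore foliate this
set and are transverse to $X_H$. Near $P$ they are pages of $\Pi$.

\emph{The leaves.} We have $\theta_E^{-1}(0)=\partial S_E\cup V_E$, where $V_E$ is
obtained from the open disk $\theta^{-1}(0)$ by replacing the closed disk
$N\cap\{s=0\}$ with the annulus
$$\{s=0,\ u=\sqrt{G(I,E)},\ I_E<I\le\epsilon\}.$$
Thus $V_E$ is an open cylinder whose closure has boundary $P\cup P_{2,E}$.

Put $D_{\tau,E}=\theta_E^{-1}(\tau)$ for $0<\tau<1$. We claim that an orbit which
meets one of these levels runs through all of them in order. An orbit can cross
$\partial Q$ only where $\theta_E=\pm\frac14$. Outside $Q$, the orbits and
$\theta_E$ are those of $\Sigma$, and Proposition~\ref{prop_straight}(iii) applies.
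Inside $Q$, for each $\nu>0$ the set $\{|s\mu(u)|\ge\nu\}\subset S_E$ is compact
and misses $\partial S_E$, so $\theta_E$ grows there at a rate bounded away from
zero. This proves the claim. The flow thus gives a diffeomorphism
$$(0,1)\times D_{1/2,E}\longrightarrow\dot S_E\setminus(V_E\cup P)$$
which takes $\{\tau\}\times D_{1/2,E}$ to $D_{\tau,E}$. The level $D_{1/2,E}$
misses $Q$, so it is a fiber of $\theta$. Hence the $D_{\tau,E}$ form a smooth
family of open disks bounded by $P$.

As $\tau\to0^+$, every limit point of $D_{\tau,E}$ lies in
$\theta_E^{-1}(0)\cup P$. Near each point of $V_E\cup U_{1,E}$, the map $\theta_E$
is a submersion and takes all small positive values, so the levels converge
smoothly there. Near $U_{2,E}$ we have $s\mu(u)\le0$, so no point of $U_{2,E}$ is a
limit point. Hence the closure of $D_{\tau,E}$ tends to
$P\cup V_E\cup P_{2,E}\cup U_{1,E}$. The limit $\tau\to1^-$ is symmetric, with
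$U_{2,E}$ in place of $U_{1,E}$.

\emph{The binding.} Set $P_{3,E}=P$. It bounds the disks $D_{\tau,E}$, so it is
unknotted. The trivializations \eqref{eq_triv} of $S_E$ and of $\Sigma$ agree along
$P$, so its index in $S_E$ is also $3$. Along $P_{2,E}$ the transverse linearized
flow is $(q_1,p_1)\mapsto(e^{-\bar\alpha t}q_1,e^{\bar\alpha t}p_1)$, so $P_{2,E}$
is hyperbolic. It bounds a disk in $U$, so we may compute its index by forming
\eqref{eq_triv} in the coordinates $(p_1+iq_1,z)$. There the gradient of $H$ is
$(0,\bar\omega z)$, and the linearized solution $(e^{\bar\alpha t},0)$ is sent to
$-\bar\omega e^{\bar\alpha t}z(t)$. This makes exactly one positive turn per period,
so the index is $2$. We have obtained a $2-3$ foliation.

\emph{The homoclinic.} The form $\omega_0$ restricts to an area form on each leaf,
and this form is preserved by the flow. The leaves have finite area, since their
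closures are compact embedded surfaces. The closed disks
\begin{align*}
B^u&=S_E\cap Q\cap\{s=\delta,\ I\le I_E\}\subset D_{1/4,E},\\
B^s&=S_E\cap Q\cap\{s=-\delta,\ I\le I_E\}\subset D_{3/4,E}
\end{align*}
both have area $2\pi I_E$. Their boundaries lie in the unstable and the stable
manifold of $P_{2,E}$, respectively. Following the flow gives area-preserving
diffeomorphisms
$$g:D_{1/4,E}\to D_{3/4,E},\qquad
l:D_{3/4,E}\setminus B^s\to D_{1/4,E}\setminus B^u .$$
The map $g$ comes from the claim above. Outside $Q$, the map $l$ comes from the
flow of $\Sigma$. Inside $Q$, an orbit with $I>I_E$ has $u\ge\sqrt{G(I,E)}>0$, so
it runs from $s=-\delta$ to $s=\delta$ with $I$ constant.

Put $B_0=B^u$, and $B_{n+1}=l(g(B_n))$ as long as $g(B_n)$ misses $B^s$. The map
$l\circ g$ is injective and its image misses $B_0$, so the closed disks $B_n$ are
pairwise disjoint. They have equal areas, so the process stops, and
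$g(B_n)\cap B^s\ne\emptyset$ for some $n$. These two disks in the plane $D_{3/4,E}$
have the same area, so neither lies in the interior of the other. Therefore their
boundaries meet. The orbit through a common boundary point lies in $\dot S_E$ and
is homoclinic to $P_{2,E}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
Take $E=0$, and define $\theta_0$ by \eqref{eq_thetaE} with $\mu\equiv1$. On
$\dot S_0\cap Q$ we have $\dot s=\bar\alpha u>0$, so the levels of $\theta_0$ are
transverse to $X_H$ away from $p_c$. The zero level is obtained from
$\theta^{-1}(0)$ by replacing $N\cap\{s=0\}$ with
$\{s=0,\ u=\sqrt{G(I,0)},\ I\le\epsilon\}$. This is a topological disk, smooth
except at its center $p_c$. The other levels and the orbit $P_{3,0}=P$ are treated
exactly as above, with $p_c$ in place of $\partial S_E$.
\end{proof}

\section{Proof of Proposition \ref{prop_cap}}\label{sec_cap}

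We first choose $U_0$. Let $Z=\partial_{q_1}+\partial_{p_1}$, viewed as a vector
field on $U$. Since $\nabla H$ points outward, $\Omega$ is given near $p_c$ by
$u\ge\sqrt{s^2+G(I,0)}$. For small $\rho>0$, the point $p_c+\rho Z(p_c)$ has
$u=2\rho+O(\rho^2)$, $s=O(\rho^2)$ and $I=O(\rho^4)$, so it is interior to
$\Omega$. Fix such a $\rho$. Choose a closed ball
$B_0\subset\operatorname{int}\Omega$ and a neighborhood $U_0\subset U$ of $p_c$
such that
\begin{equation}\label{eq_inward}
w+\rho Z(w)\in B_0\qquad\text{for all }w\in U_0 .
\end{equation}

Let $F$ be the square of the gauge function of $\Omega$. It is convex and
$2$-homogeneous, and $S_0=\{F=1\}$. By Hypothesis 2 it is smooth, with positive
definite Hessian, off the ray from the origin through $p_c$. Let $F^\nu$ be the
convolution of $F$ with a mollifier of radius $\nu$. The distributional Hessian of
$F$ is nonnegative, and it is positive definite off the ray. So $F^\nu$ has
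positive definite Hessian everywhere.

Choose a smooth $0$-homogeneous function $\chi:\R^4\setminus\{0\}\to[0,1]$ which
equals $1$ near the ray and satisfies $S_0\cap\supp\chi\subset B$. For small
$E\ge0$, the part of $S_E$ near the cone $\supp(1-\chi)$ is a radial graph. We
write it as $\{F_E=1\}$ with $F_E$ smooth and $2$-homogeneous. On the shell
$A=\{\frac12\le F\le2\}$, put
$$\Phi=\chi F^\nu+(1-\chi)F_E .$$
As $\nu,E\to0$, the function $\Phi$ tends to $F$ uniformly on $A$, and in $C^2$ on
the compact set $A\cap\supp(1-\chi)$. Off this set it equals $F^\nu$. Hence, for
small $\nu$ and $E$, the Hessian of $\Phi$ is positive definite on $A$.

Along each ray in $A$, the function $\Phi$ is convex, starts below $1$ and ends
above $1$. So it takes the value $1$ exactly once, with positive derivative. Thus
$\Sigma=A\cap\{\Phi=1\}$ is a smooth radial graph with positive definite second
fundamental form. By Hadamard's theorem it bounds a convex body.

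Outside $\supp\chi$ we have $\Sigma=S_E$. For small $\nu$ and $E$, the parts of
$\Sigma$ and $S_E$ in $\supp\chi$ lie in $B$, and $B_0$ lies strictly inside
$\Sigma$. By \eqref{eq_inward} and convexity, $Z$ then points strictly inward along
$\Sigma\cap U_0$. Therefore
$$ds(X_\Phi)=-\partial_{q_1}\Phi-\partial_{p_1}\Phi=-d\Phi(Z)>0
\qquad\text{on }\Sigma\cap U_0 .$$
This proves Proposition~\ref{prop_cap}. \qed

\section{Proof of Proposition \ref{prop_twist}}\label{sec_twist}

By Lemma~\ref{lem_rate}, the linearized flow rotates at a rate equal to the trace
of the Hessian on a tangent $2$-plane. On $\dot S_0$ this rate does not decay as
one approaches the saddle-center.

\begin{lem}\label{lem_lower}
There is $c>0$ such that $H_{ww}(e,e)+H_{ww}(e',e')\ge c$ for all $w\in\dot S_0$
and all orthonormal pairs $e,e'\in T_w\dot S_0$.
\end{lem}

\begin{proof}
Away from $p_c$ this follows from Hypothesis 2 and compactness. By Hypothesis 1,
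the Hessian at $p_c$ has signature $(3,1)$. So there are a hyperplane
$W\subset\R^4$ and $c>0$ such that $H_{ww}\ge c$ on unit vectors of $W$, for all
$w$ near $p_c$. The sum in the statement depends only on the plane spanned by
$e,e'$, and this plane meets $W$ in at least a line. We may therefore assume that
$e\in W$. Then the first term is at least $c$, and the second is positive by
Hypothesis 2.
\end{proof}

\subsection*{The twisted corridors}
Let $m>0$ bound the norm of the Hessian $I_{ww}$ near the arc
$\{z=0,\ 0\le u=-s\le\delta\}$, and put $a=c/4m$. The integral of $1/|s|$ diverges
at $0$. So we can choose $\delta_1\in(0,\delta)$ and a smooth
$\kappa:\R\to[0,1]$, supported in $(-\delta,-\delta_1)$, such that
\begin{equation}\label{eq_L}
L=\int\frac{\kappa(s)}{\alpha|s|}\,ds\qquad\text{satisfies}\qquad
aL>2\pi\quad\text{and}\quad cL>16\pi .
\end{equation}
Call a smooth function $h:[0,\infty)\to\R$ \emph{admissible} if it is supported in
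$[0,2\epsilon)$ and
$$-a\le h'\le0,\qquad h''\ge0 .$$
Then $0\le h\le2a\epsilon$. Put $H^h=H+\kappa(s)h(I)$, and let
$\Gamma^h=\Cor\cap\{H^h=E,\ u>0\}$. By \eqref{eq_level}, $\Gamma^h$ is the graph
$$u=\sqrt{s^2+G\big(I,E-\kappa(s)h(I)\big)},\qquad
-\delta\le s\le-\delta_1,\quad I\le2\epsilon .$$
It agrees with $\Gamma^0=\Sigma\cap\Cor$ near its boundary. Let $\Sigma^h$ be the
hypersurface obtained from $\Sigma$ by replacing $\Gamma^0$ with $\Gamma^h$.

Below, $o(1)$ denotes a quantity that tends to $0$ as $(\epsilon,E)\to0$, uniformly
over admissible $h$ and points of $\Gamma^h$. These quantities do not involve the
cap, which is disjoint from $\Cor$. The set $\Gamma^h$ lies within $o(1)$ of the
compact arc
$$\gamma=\{z=0,\ \delta_1\le u=-s\le\delta\}\subset\dot S_0 .$$
Since $h=o(1)$, $dI=o(1)$ and $|h'|\le a$, we have on $\Gamma^h$
\begin{equation}\label{eq_hess}
\begin{aligned}
\nabla H^h&=\nabla H+o(1),\\
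H^h_{ww}&=H_{ww}+\kappa h''\,dI\otimes dI+\kappa h'\,I_{ww}+o(1).
\end{aligned}
\end{equation}
We draw three conclusions for small $\epsilon$ and $E$.

\smallskip
(a) \emph{$\Sigma^h$ is star-shaped.} By \eqref{eq_star} and \eqref{eq_hess}, it is
transverse to the rays from the origin. Its radial projection to $S^3$ is then a
covering map, hence a diffeomorphism.

\smallskip
(b) \emph{Along $\Gamma^h$ the linearized flow of $H^h$ rotates at rate
$\dot\eta\ge c/4$.} The tangent spaces of $\Gamma^h$ are within $o(1)$ of those of
$\dot S_0$ along $\gamma$, and the term with $h''$ in \eqref{eq_hess} is
nonnegative. Lemmas~\ref{lem_rate} and~\ref{lem_lower} give
$\dot\eta\ge c-2am-o(1)=c/2-o(1)$.

\smallskip
(c) \emph{Every orbit in $\Gamma^h$ crosses the corridor, in time greater than $L$,
and $z$ is rotated by an angle}
\begin{equation}\label{eq_angle}
\Theta^h(I)=\frac{\omega}{\alpha}\log\frac{\delta}{\delta_1}+h'(I)\,L+o(1).
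\end{equation}
Indeed, the functions $s$ and $I$ Poisson commute, so the flow of $H^h$ satisfies
$$\dot s=\bar\alpha u,\qquad \dot z=i\big(\bar\omega+\kappa(s)h'(I)\big)z .$$
Here $\bar\alpha u=\alpha|s|+o(1)$ and $\bar\omega=\omega+o(1)$. Integrating in $s$
gives \eqref{eq_angle}. It also shows that the crossing time is
$\alpha^{-1}\log(\delta/\delta_1)+o(1)$, and the main term exceeds $L$.

\smallskip
We now fix $\epsilon$ so that, for all small $E\ge0$, statements (a)--(c) hold and
the error in \eqref{eq_angle} is less than $(aL-2\pi)/2$ in absolute value.

\subsection*{Conclusion of the proof}
The linearized flow of $\Sigma^h$ rotates positively everywhere. On $\Gamma^h$ this
is (b). Elsewhere it follows from the strict convexity of $\Sigma$ and
Lemma~\ref{lem_rate}. A periodic orbit of $\Sigma^h$ that meets $\Cor$ crosses it.
By (b), (c) and \eqref{eq_L}, every linearized solution along this orbit turns by
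more than $cL/4>4\pi$, so its index is at least $5$. A periodic orbit that misses
$\Cor$ is an orbit of $\Sigma$, and its index is at least $3$ by
Theorem~\ref{thm_HWZ}. Thus \emph{$\Sigma^h$ is dynamically convex for every
admissible $h$.}

A periodic orbit of $\Sigma=\Sigma^0$ that meets $Q^*$ passes through $\Delta^*$,
and hence through $\Cor$. This proves (i).

For (ii), choose an admissible $h$ supported in $[0,I^*)$ with $h'=-a$ on
$[0,I_*]$. The functions $\lambda h$, $0\le\lambda\le1$, are admissible. The angle
$\Theta^{\lambda h}(I_*)$ is continuous in $\lambda$, and by \eqref{eq_angle} it
changes by more than $2\pi$ between $\lambda=0$ and $\lambda=1$. Since
$|z(x)|=|z(y)|$, there is $\lambda$ with
$$e^{i\Theta^{\lambda h}(I_*)}z(y)=e^{i\Theta^{0}(I_*)}z(x).$$
The exit $\{s=-\delta_1\}$ of the corridor is the same on $\Sigma^{\lambda h}$ as
on $\Sigma$, and $z$ is a coordinate on it. So $\Sigma'=\Sigma^{\lambda h}$ has the
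required properties. \qed

\section{Proof of Proposition \ref{prop_chord}}\label{sec_chord}

Let $\widetilde M$ be the infinite cyclic cover of $\Sigma\setminus P$. Let
$r:\widetilde M\to\R$ be a lift of $\Pi$, and let $\sigma$ be the deck
transformation with $r\circ\sigma=r+1$. The pages are global surfaces of section,
so $r$ maps each lifted orbit diffeomorphically onto $\R$. We may thus identify
\begin{equation}\label{eq_product}
\widetilde M=D\times\R,\qquad D=\{r=0\},
\end{equation}
where $r$ is the second coordinate and the orbits are the vertical lines. Fix a
lift $N_0$ of $N$, with entrance $\Delta_0$, and put $N_k=\sigma^k(N_0)$ and
$\Delta_k=\sigma^k(\Delta_0)$. A chord of degree $k$ lifts to a vertical segment
from $\Delta_0$ up to $\Delta_k$.

Call a chord \emph{bad} if its degree is at most $0$, and suppose that a bad chord
exists. Define the \emph{size} of a chord from $x$ to $y$ to be
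$\max\{I(x),I(y)\}$.

\smallskip
\emph{Step 1: a smallest bad chord.} The lift of a bad chord starts in the compact
set $\Delta_0$ and stays in $\{r\le\max_{\Delta_0}r\}$. So the durations of bad
chords are bounded above. They are also bounded away from $0$, because every chord
begins by crossing $N$. The set of bad chords is therefore compact, and it contains
one of least size $I_*\le\epsilon$.

If an interior point of this chord lies in $\Delta\cap\{I\le I_*\}$, cut the chord
there. Since degrees add, one of the two pieces is bad, and its size is again
$I_*$. After finitely many cuts we obtain a bad chord $\zeta$ of size $I_*$, from
$x$ to $y$, with no interior point in $\Delta\cap\{I\le I_*\}$.

\smallskip
\emph{Step 2: the endpoints lie on one circle.} Suppose that $I(x)<I(y)=I_*$.
Following orbits near $\zeta$ gives a diffeomorphism from a neighborhood of $x$ in
$\Delta^*$ onto a neighborhood of $y$ in $\Delta^*$. Move $y$ slightly towards the
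center. The corresponding chord has the same degree as $\zeta$, and its size is
less than $I_*$. This is impossible. The case $I(y)<I(x)$ is excluded in the same
way. Hence $I(x)=I(y)=I_*$.

\smallskip
\emph{Step 3: closing the chord.} The interior of $\zeta$ meets $\Delta^*$ in
finitely many points, all with $I>I_*$. Choose $I^*\in(I_*,2\epsilon)$ smaller than
the value of $I$ at each of these points. The chord $\zeta$ first crosses the
corridor, from $x$ to a point $x'$. Every later passage through the corridor starts
on $\Delta^*$ and keeps $I$ constant. So the part of $\zeta$ from $x'$ to $y$
avoids $\operatorname{int}\Cor\cap\{I<I^*\}$.

Let $\Sigma'$ be given by Proposition~\ref{prop_twist}(ii). The orbit of $\Sigma'$
through $y$ crosses the corridor to $x'$, and then follows $\zeta$ back to $y$. It
is thus a periodic orbit $P'$. The sets $\Sigma\cap\Cor$ and $\Sigma'\cap\Cor$ have
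the same radial projection to $S^3$, a ball which misses the projection of $P$.
Hence the linking number of $P'$ with $P$ is the degree of $\zeta$, which is at
most $0$.

On the other hand, $\Sigma'$ is dynamically convex and agrees with $\Sigma$ near
$P$. By Corollary~\ref{cor_link}, the linking number of $P'$ with $P$ is at least
$1$. This contradiction proves Proposition~\ref{prop_chord}. \qed

\section{Proof of Proposition \ref{prop_straight}}\label{sec_straight}

We keep the identification \eqref{eq_product}. Put
$$A_-=\bigcup_{k<0}N_k,\qquad A_+=\bigcup_{k>0}N_k .$$
For every $r_0\in\R$, the sets $A_-\cap\{r\ge r_0\}$ and $A_+\cap\{r\le r_0\}$ are
compact. By Proposition~\ref{prop_chord}, a vertical line which passes through
$N_j$ and later enters $N_k$ has $k>j$. Therefore:

\begin{itemize}
\item[($*$)] Each vertical line meets $N_0$ in a compact interval or not at all,
and it meets $A_-$, $N_0$ and $A_+$ in this order.
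\end{itemize}

On $N_0$ we have $|s|\le\delta$ and $\partial_rs>0$. So we can fix
$\lambda\in(0,1)$ small enough that the function
$$b=\frac1{1-\lambda}\Big(\frac12+\frac{s}{4\delta}-\lambda r\Big)$$
satisfies $0<b<1$ and $\partial_rb>0$ near $N_0$. A \emph{step across} $[r_1,r_2]$
is a smooth nondecreasing function of $r$ which is $0$ for $r\le r_1$ and $1$ for
$r\ge r_2$. Fix a step $\beta$ across $[0,1]$.

\begin{lem}
There is a smooth $\psi:\widetilde M\to[0,1]$ with $\partial_r\psi\ge0$ which
equals $0$ near $A_-$, equals $b$ near $N_0$, equals $1$ near $A_+$, and equals
$\beta(r)$ outside a compact set.
\end{lem}

\begin{proof}
All the conditions but the last are preserved when functions are glued by a
partition of unity on $D$. We first satisfy them on $W\times\R$, for a small
neighborhood $W$ of any given $x\in D$. Write $\ell=\{x\}\times\R$.

Suppose that $\ell$ misses $N_0$. By ($*$), some interval $[r_1,r_2]$ lies strictly
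above $A_-$ and strictly below $A_+$ on $\ell$. By compactness, nearby lines have
the same property and also miss $N_0$. We use a step across $[r_1,r_2]$.

Suppose that $\ell$ meets $N_0$ in $[r_1,r_2]$. By ($*$) and compactness, we can
choose $\nu>0$ and then $W$ so that, over $W$,
\begin{gather*}
A_-\subset\{r<r_1-2\nu\},\qquad A_+\subset\{r>r_2+2\nu\},\\
N_0\subset\{r_1-\nu<r<r_2+\nu\},
\end{gather*}
and so that $b$ is defined, with $0<b<1$ and $\partial_rb>0$, near
$W\times[r_1-2\nu,r_2+2\nu]$. Let $\beta_1$ and $\beta_2$ be steps across
$[r_1-2\nu,r_1-\nu]$ and $[r_2+\nu,r_2+2\nu]$. We use
$\beta_1\cdot\big(b+\beta_2\cdot(1-b)\big)$, which is nondecreasing in $r$.

Finally, let $D_0\subset D$ be the projection of the compact set
$$N_0\cup(A_-\cap\{r\ge0\})\cup(A_+\cap\{r\le1\}).$$
Over $D\setminus D_0$ we use $\beta(r)$ itself. Cover $D_0$ by finitely many
relatively compact sets $W$ as above, and glue. Each local function is $0$ for
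$r\ll0$ and $1$ for $r\gg0$, so the result equals $\beta(r)$ outside a compact set.
\end{proof}

Consider the locally finite sum
$$\Psi=\sum_{k\ge0}\psi\circ\sigma^{-k}-\sum_{k\ge1}\big(1-\psi\circ\sigma^{k}\big).$$
It satisfies $\Psi\circ\sigma=\Psi+1$ and $\partial_r\Psi\ge0$. Near $N_0$ every
term vanishes except the one with $k=0$, so $\Psi=b$ there. Put
$$\tilde\theta=(1-\lambda)\Psi+\lambda r-\tfrac12 .$$
Then $\tilde\theta\circ\sigma=\tilde\theta+1$ and
$\partial_r\tilde\theta\ge\lambda>0$, and $\tilde\theta=s/4\delta$ near $N_0$. So
$\tilde\theta$ descends to a map $\theta:\Sigma\setminus P\to\R/\Z$ which has
positive derivative along orbits and satisfies (i).

If $\psi$ is replaced by $\beta(r)$, the sum $\Psi$ becomes a function of $r$
alone. Since $\psi-\beta(r)$ has compact support, this replacement changes $\theta$
only on a compact subset of $\Sigma\setminus P$. This gives (ii).

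Finally, $\tilde\theta$ maps each vertical line diffeomorphically onto $\R$. Each
of its level sets is therefore a graph over the open disk $D$, and it projects
diffeomorphically onto a fiber of $\theta$. This gives (iii). \qed

\appendix
\section{Basics on star-shaped hypersurfaces}\label{app}

Identify $\R^4$ with $\C^2$ by the coordinates $(y_1+ix_1,\,y_2+ix_2)$, so that
$X_F=i\nabla F$ for every function $F$. Let $S$ be a regular level of $F$ and put
$n=\nabla F$. Then $TS=\R\,in\oplus\xi$, where $\xi$ is the complex line orthogonal
to $n$. The complex determinant
\begin{equation}\label{eq_triv}
v\longmapsto\det(n,v)
\end{equation}
is a global oriented trivialization of $TS/\R X_F$. Let $v(t)\in TS$ be a solution
of the linearized flow which is not parallel to $X_F$, and let $\eta(t)$ be a
continuous argument of $\det(n,v)$. The variation of $\eta$ along an orbit segment
is the same for all defining functions $F$ with the same co-orientation. The
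following formula is a form of the one in \cite{GS1}.

\begin{lem}\label{lem_rate}
We have $\dot\eta=F_{ww}(e,e)+F_{ww}(e',e')$, where $e=in/|n|$ and $e'$ is the unit
vector along the $\xi$-component of $v$. In particular $\dot\eta>0$ wherever
$F_{ww}$ is positive definite on $TS$.
\end{lem}

\begin{proof}
Write $A$ for the Hessian matrix, so that $\dot n=A(in)$ and $\dot v=iAv$. The
vector $in$ solves the linearized equation, and $\det(n,in)=0$. Subtracting a
multiple of it, we may assume that $v\in\xi$ at the instant considered. Then $n,v$
is a Hermitian-orthogonal basis of $\C^2$, and the imaginary part of the
logarithmic derivative of $\det(n,v)$ is
$$\frac{\langle\dot n,in\rangle}{|n|^2}+\frac{\langle\dot v,iv\rangle}{|v|^2}
=\langle Ae,e\rangle+\langle Ae',e'\rangle. \qedhere$$
\end{proof}

Let $P$ be a periodic orbit of period $T$. As $v$ varies, the numbers
$(\eta(T)-\eta(0))/2\pi$ fill a closed interval $J$ of length less than $\frac12$.
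For all small $\varepsilon>0$, either $J-\varepsilon$ contains an integer $k$, or
it lies in an interval $(k,k+1)$. The \emph{Conley--Zehnder index} of $P$ is $2k$
in the first case and $2k+1$ in the second. An endpoint of $J$ can be an integer
only if $P$ is degenerate; see \cite[\S2.1]{Hr}. If every solution turns by more
than $4\pi$, the index is at least $5$.

A smooth closed hypersurface $\Sigma\subset\R^4$ is \emph{star-shaped} if each ray
from the origin meets it once and transversely. The form
$\frac12\sum(y_jdx_j-x_jdy_j)$ then restricts to a contact form on $\Sigma$. Its
Reeb trajectories are the characteristics, oriented by $i$ times the outward
normal, and we call them the orbits of $\Sigma$. Radial projection identifies the
contact structure with the standard one on $S^3$, and we compute linking and
self-linking numbers in $S^3$. We say that $\Sigma$ is \emph{strictly convex} if
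its second fundamental form is positive definite. It is \emph{dynamically convex}
if all its periodic orbits have index at least $3$.

An \emph{adapted open book} with binding a simple periodic orbit $P$ is a smooth
fibration $\Pi:\Sigma\setminus P\to\R/\Z$ with the following properties. Each
fiber, called a page, is the interior of an embedded closed disk with boundary $P$.
Each page is a global surface of section: it is transverse to the flow, and every
orbit other than $P$ crosses it infinitely often in both time directions. We orient
$\Pi$ so that it increases along orbits. The degree of $\Pi$ on a loop is then the
linking number of the loop with $P$.

\begin{theo}[Hofer--Wysocki--Zehnder \cite{HWZ1}; see also
{\cite[Theorem 1.3]{Hr}}]\label{thm_HWZ}
A strictly convex hypersurface enclosing the origin is dynamically convex. A
dynamically convex star-shaped hypersurface has an adapted open book whose binding
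has index $3$.
\end{theo}

\begin{theo}[Hryniewicz {\cite[Theorem 1.7]{Hr}}]\label{thm_Hr}
A simple periodic orbit of a dynamically convex star-shaped hypersurface is the
binding of an adapted open book if and only if it is unknotted and has self-linking
number $-1$.
\end{theo}

Neither theorem assumes any nondegeneracy. We use the second one only through the
following consequence.

\begin{corollary}\label{cor_link}
Let $\Sigma$ and $\Sigma'$ be dynamically convex star-shaped hypersurfaces which
agree near the binding $P$ of an adapted open book of $\Sigma$. Then every periodic
orbit of $\Sigma'$ disjoint from $P$ has linking number at least $1$ with $P$.
\end{corollary}

\begin{proof}
The orbit $P$ projects to the same transverse knot in $S^3$ from either
hypersurface. By Theorem~\ref{thm_Hr} applied to $\Sigma$, this knot is trivial and
has self-linking number $-1$. By the same theorem, $P$ is the binding of an adapted
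open book of $\Sigma'$. Its fibration increases strictly along every other orbit.
\end{proof}

\end{document}
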